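\documentclass[pre,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\DO}{D_{\mathcal O}}
\newcommand{\Df}{D_\varphi}

\begin{document}

\title{Conformal invariance and vector composite operators: An exact solution of the principle of maximal conformality in the local potential approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Truncations of the functional renormalization group break conformal symmetry, and this breaking can be used to choose the regulator. Until now it has been found only from order $O(\partial^2)$ of the derivative expansion onwards, and it has been minimized numerically over one parameter. We show that vector composite operators give a conformal constraint already at order $O(\partial)$, where the fixed point is that of the local potential approximation. We then solve this constraint exactly over all monotonic regulators. In the O($N$) models with $N\geq2$, the breaking obeys a linear equation whose source is proportional to a variance of the regulated inverse propagator. It follows that the constraint can hold only for Litim's flat regulator. Conversely, with this regulator it holds exactly, in any dimension and at every fixed point of every scalar model. Near four dimensions, we also show that the principles of maximal conformality and minimal sensitivity coincide at leading order in any family of regulators.
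\end{abstract}

\maketitle

\section{Introduction}

Two ideas organize the theory of critical phenomena. One is that a critical point is a fixed point of the renormalization group \cite{WK}. The other is that this fixed point is conformally invariant \cite{Polyakov}. The Functional Renormalization Group (FRG) \cite{FRG,Dupuis} turns the first idea into a nonperturbative method. Its most common approximation, the Derivative Expansion (DE), has been carried to order $O(\partial^6)$ for the Ising model \cite{Balog19,DePolsi26}. Truncated results depend on the infrared regulator, and this dependence is usually fixed by the Principle of Minimal Sensitivity (PMS) \cite{Canet}.

The second idea offers another criterion. The Ward identities of special conformal transformations can be written in the presence of the regulator \cite{DTW,Rosten,Sonoda}, and a truncated fixed point need not satisfy them. Balog {\it et al.} \cite{Balog20} found such a breaking at order $O(\partial^4)$ and proposed to minimize it. This is the Principle of Maximal Conformality (PMC). Delamotte, De Polsi, Tissier and Wschebor \cite{DDTW} lowered the first constraint to order $O(\partial^2)$ by adding a source for scalar composite operators. Their analysis was extended to the O($N$) models in \cite{Cabrera} and to order $O(\partial^4)$ in \cite{Ibanez}. The large-$N$ limit was treated in \cite{LargeN}.

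The studies \cite{Balog20,DDTW,Cabrera,Ibanez} share two limitations. No constraint is found in the Local Potential Approximation (LPA), as stressed in \cite{Cabrera}. Moreover, the PMC is applied numerically to the amplitude of a given regulator. This reduces the breaking without removing it, and the agreement with the PMS is observed, with a heuristic explanation \cite{DW22}, rather than derived.

The first aim of this article is to lower the order of the first constraint once more. The absence of a constraint in the LPA comes from considering only scalar operators. A field with several components also has vector primaries with a single derivative. We show that these give a constraint at order $O(\partial)$, whose coefficients involve only the LPA potential and the regulator.

The second aim is to solve this constraint. We find that it determines the whole regulating function. The unique solution is
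\begin{equation}\label{litim}
R_k(q^2)=(k^2-q^2)\,\theta(k^2-q^2),
\end{equation}
and for this choice the breaking vanishes identically.

The regulator \eqref{litim} is due to Litim \cite{Litim01}. It is known to be optimal in the LPA according to criteria based on the gap of the propagator, on minimal sensitivity and on the length of the flow \cite{Litim01,Litim02,PSSW}. What is new here is that a symmetry singles it out. Our proof that it satisfies the constraint extends to vector operators the Legendre map found by Morris for the potential \cite{Morris05}. Integrated O($N$)-invariant vector operators with three derivatives were studied in \cite{DTW19} for a different purpose, namely to exclude a virial current.

The plan is as follows. Section~\ref{secFRG} sets up the FRG with a vector source. Section~\ref{secWard} gives the Ward identities and their form at order $O(\partial)$. In Sec.~\ref{secON} we obtain an exact equation for the breaking, solve the PMC and compare it with the PMS. The longer calculations are given in the appendices.

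\section{The functional renormalization group with a source for vector operators}\label{secFRG}

\subsection{Flow equation and regulators}

We consider $N$ scalar fields $\varphi_a$ in $d$ dimensions and couple a source $K_\mu$ to a local vector operator $\mathcal O_\mu$:
\begin{equation}\label{Z}
e^{W_k[J,K]}=\int\!\mathcal D\varphi\,e^{-S-\Delta S_k+\int_x(J_a\varphi_a+K_\mu\mathcal O_\mu)}.
\end{equation}
Here $\Delta S_k=\frac12\int_{x,y}\varphi_a(x)R_k(x-y)\varphi_a(y)$. The effective action $\Gamma_k[\phi,K]$ is the Legendre transform of $W_k$ with respect to $J$, minus $\Delta S_k[\phi]$. It obeys \cite{FRG}
\begin{equation}
\partial_t\Gamma_k=\tfrac12\Tr\big[\partial_tR_k\,G\big],\qquad G=\big(\Gamma_k^{(2)}+R_k\big)^{-1},
\end{equation}
with $t=\ln k$.

From now on we work at a fixed point and use dimensionless variables. The field has dimension $\Df=(d-2+\eta)/2$, and we define
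\begin{equation}
\dot R=(2-\eta)R-2q^2R'(q^2),\qquad P=q^2+R.
\end{equation}
We assume that $R$ is continuous and piecewise $C^1$ with a bounded derivative, that $R(0)>0$, and that $R$ and $R'$ decay faster than any power. We also assume that the regulator is monotonic in the scale:
\begin{equation}\label{mono}
\dot R\geq0 .
\end{equation}
This class contains all the families used in \cite{Balog20,DDTW,Cabrera,Ibanez}, for any amplitude. We call a regulator {\it flat} if
\begin{equation}\label{flat}
R=(c-q^2)\,\theta(c-q^2)
\end{equation}
for some $c>0$. This is Eq.~\eqref{litim} up to a constant rescaling of $k$.

\subsection{The derivative expansion at first order}

At order $O(\partial)$ one keeps all terms with at most one derivative and leaves the kinetic term unrenormalized. To linear order in the source,
\begin{equation}\label{ansatz}
\Gamma=\int_x\Big\{\tfrac12(\partial_\mu\phi_a)^2+U(\phi)+K_\mu V_a(\phi)\,\partial_\mu\phi_a\Big\}.
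\end{equation}
A term in $\partial_\mu K_\mu$ can be absorbed in $V_a$. Higher powers of $K_\mu$ do not affect the equations for $U$ and $V_a$ \cite{DDTW}.

Derivatives with Latin indices act on the field, $\partial_a=\partial/\partial\phi_a$. We write
\begin{equation}
M_{ac}=\partial_a\partial_cU,\qquad M_b=\partial_bM,\qquad \av{f}=\int_q\dot R\,f.
\end{equation}
In a uniform field the propagator is the matrix $G=(P+M)^{-1}$. The fixed-point equation is that of the LPA,
\begin{equation}\label{LPA}
d\,U-\Df\,\phi_a\partial_aU=\tfrac12\tr\av{G}.
\end{equation}
By a fixed point we mean a smooth solution with $P+M$ positive definite. The LPA has $\eta=0$. Except in Sec.~\ref{secEps} we allow any constant $\eta<2$, so that the variant known as LPA$'$ is also covered.

A scalar operator $u(\phi)$ of dimension $D$ obeys the linearized equation $\mathcal Lu=Du$, where
\begin{equation}\label{L}
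\mathcal L=\Df\,\phi_a\partial_a-\tfrac12\av{G^2}_{ac}\,\partial_a\partial_c .
\end{equation}

\section{Scale and conformal symmetry for vector operators}\label{secWard}

\subsection{Ward identities}

Let $\xi_\mu$ be a conformal Killing vector and $\sigma=\partial\cdot\xi/d$. The field and a vector primary of dimension $\DO$ transform as
\begin{equation}
\begin{split}
\delta\varphi_a&=(\xi\cdot\partial+\Df\sigma)\varphi_a,\\
\delta\mathcal O_\mu&=(\xi\cdot\partial+\DO\sigma)\mathcal O_\mu+\tfrac12(\partial_\mu\xi_\nu-\partial_\nu\xi_\mu)\mathcal O_\nu .
\end{split}
\end{equation}
The regulating term varies by $\delta\Delta S_k=-\frac12\int\varphi_a\dot R_\sigma\varphi_a$, with
\begin{equation}
\dot R_\sigma(x,y)=\tfrac12[\sigma(x)+\sigma(y)]\,\dot R(x-y).
\end{equation}
If the unregulated theory is conformal, this change of variables in Eq.~\eqref{Z} gives, as for a scalar source \cite{DDTW},
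\begin{equation}
\int_x\Big\{\delta\phi_a\frac{\delta\Gamma}{\delta\phi_a}-K_\mu\,\delta\Gamma_\mu\Big\}=-\tfrac12\Tr\big[\dot R_\sigma G\big],
\end{equation}
where $\Gamma_\mu(x)=\delta\Gamma/\delta K_\mu(x)$ transforms like $\mathcal O_\mu$.

Differentiating with respect to $K_\mu(x)$ at $K=0$ gives $X_\xi\Gamma_\mu(x)=\delta\Gamma_\mu(x)$, where
\begin{equation}\label{X}
X_\xi\Gamma_\mu=\int_y\delta\phi_a(y)\frac{\delta\Gamma_\mu}{\delta\phi_a(y)}
-\tfrac12\Tr\big[G\dot R_\sigma G\,\Gamma_\mu^{(2)}\big].
\end{equation}
By translation and rotation invariance it is enough to impose this identity at $x=0$, for two transformations. Dilatations have $\xi=x$ and $\sigma=1$. Special conformal transformations have $\xi=(b\cdot x)x-\frac12x^2b$ and $\sigma=b\cdot x$. The two identities are
\begin{equation}\label{WI}
X_{\rm dil}\Gamma_\mu(0)=\DO\Gamma_\mu(0),\qquad X_{\rm conf}\Gamma_\mu(0)=0 .
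\end{equation}

\subsection{The identities at order $O(\partial)$}

A special conformal transformation removes one derivative. We therefore keep the first identity at first order in gradients and the second at order zero. This is the counting of \cite{DDTW}, lowered by one unit. With the {\it ansatz} \eqref{ansatz}, App.~\ref{appLoop} shows that Eqs.~\eqref{WI} become
\begin{equation}\label{pair}
\mathcal DV=\DO V,\qquad \mathcal SV=0,
\end{equation}
where
\begin{align}
(\mathcal DV)_b&=(1+\Df+\mathcal L)V_b+\av{G^2M_bG}_{ac}\,\partial_aV_c,\label{D}\\
\mathcal SV&=\Df\,\phi_aV_a-\tfrac12\av{G^2}_{ac}\,\partial_aV_c.\label{S}
\end{align}
The first of Eqs.~\eqref{pair} is an eigenvalue problem, which determines both $\DO$ and $V$. The second is thus a constraint.

It is useful to introduce the curl $F_{ab}=\partial_aV_b-\partial_bV_a$. Differentiating Eq.~\eqref{S} with $\partial_bG=-GM_bG$ and subtracting the result from Eq.~\eqref{D}, we obtain
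\begin{equation}\label{split}
\mathcal DV=V+\partial(\mathcal SV)+\mathcal TF,
\end{equation}
with
\begin{equation}\label{T}
\begin{split}
(\mathcal TF)_b={}&\Df\,\phi_aF_{ab}-\tfrac12\av{G^2}_{ac}\partial_aF_{cb}\\
&+\tfrac12\av{G^2M_bG}_{ac}F_{ac}.
\end{split}
\end{equation}
For a gradient $V=\partial u$ this gives
\begin{equation}\label{desc}
\mathcal S\,\partial u=\mathcal Lu,\qquad \mathcal D\,\partial u=\partial(\mathcal L+1)u .
\end{equation}
Such an operator is the descendant $\partial_\mu u$, and it is not required to satisfy the constraint. If $N=1$, or if the operator is O($N$) invariant, every $V$ is a gradient. This is why no constraint appears at this order in the sectors studied previously.

\section{The conformal constraint in the O($N$) models}\label{secON}

We now take $N\geq2$ and $U=U(r)$, with $r=|\phi|$. The longitudinal and transverse masses and propagators are
\begin{equation}
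m_L=U'',\qquad m_T=\frac{U'}r,\qquad G_{L,T}=\frac1{P+m_{L,T}}.
\end{equation}
We also set $\tau=(m_L-m_T)/r=m_T'$.

Let $Y(\phi/r)$ be a spherical harmonic of degree $l\geq1$, and let $\lambda_l=l(l+N-2)$. The general one-derivative operator in the traceless symmetric representation of rank $l$ is
\begin{equation}\label{uv}
V_a\partial_\mu\phi_a=\partial_\mu\big[u(r)\,Y\big]+v(r)\,Y\,\partial_\mu r .
\end{equation}
It is a total derivative only if $v\equiv0$. The simplest example, for $l=1$, is built from $\phi^2\partial_\mu\phi_a$ and $\phi_a\partial_\mu\phi^2$. The remaining non-invariant operators, such as the Noether current, are tangent to the spheres of constant $r$ and divergence free in field space. They satisfy $\mathcal SV=0$ by symmetry.

Define
\begin{equation}\label{ops}
\begin{split}
w&=\frac{\lambda_l\av{G_T^2}}{2r^2},\qquad \mathcal L_lu=\mathcal Eu'+wu,\\
\mathcal Ev&=\Df rv-\tfrac12\av{G_L^2}v'-\frac{N-1}{2r}\av{G_T^2}v,\\
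\mathcal Bv&=-\mathcal Ev+\Big[\tau\av{G_T^2G_L}-\frac{\av{G_T^2}}r\Big]v .
\end{split}
\end{equation}
Appendix~\ref{appON} shows that $\mathcal SV=C(r)\,Y$, with
\begin{equation}\label{C}
C=\mathcal L_lu+\mathcal Ev,
\end{equation}
and that the dilatation identity is equivalent to
\begin{align}
(\DO-1)\,v&=wv-(\mathcal Bv)',\label{veq}\\
(\DO-1)\,u&=\mathcal L_lu+(\mathcal E+\mathcal B)v.\label{ueq}
\end{align}
The system is triangular: Eq.~\eqref{veq} gives $\DO$ and $v$, and Eq.~\eqref{ueq} then gives $u$. As usual, regularity at the origin and power-law growth select the spectrum. The next identity holds for every solution, whatever the boundary conditions.

By Eq.~\eqref{ueq}, the conformal constraint takes the form
\begin{equation}\label{constraint}
C=(\DO-1)\,u-\mathcal Bv=0 .
\end{equation}
It is the $O(\partial)$ counterpart of the $O(\partial^2)$ constraint of \cite{DDTW}.

\subsection{An exact equation for the breaking}

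Multiply Eq.~\eqref{C} by $\DO-1$, and use Eq.~\eqref{veq} together with $(\DO-1)u=C+\mathcal Bv$. The terms in $\mathcal E(\mathcal Bv)'$ cancel, which leaves
\begin{equation}\label{step}
(\DO-1-\mathcal L_l)\,C=\mathcal E(wv)+w\,\mathcal Bv .
\end{equation}
The right-hand side equals $w(\mathcal E+\mathcal B)v-\frac12\av{G_L^2}w'v$, so it contains no derivative of $v$. To evaluate it we use
\begin{equation}\label{ids}
\begin{split}
\av{G_T^2}'&=-2\tau\av{G_T^3},\\
\av{G_T^2}-\av{G_L^2}&=r\tau\av{G_T^2G_L+G_L^2G_T}.
\end{split}
\end{equation}
The result is
\begin{equation}\label{step2}
\mathcal E(wv)+w\,\mathcal Bv=\frac{\lambda_l\tau}{2r^2}\,Q\,v,
\end{equation}
where
\begin{equation}
Q=\av{G_L^2}\av{G_T^3}-\av{G_T^2}\av{G_L^2G_T}.
\end{equation}

The key point is that $Q$ is a variance in disguise. Let a bar denote evaluation at a second momentum $\bar q$. Symmetrizing in $q$ and $\bar q$,
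\begin{equation}
Q=\frac12\int_{q,\bar q}\dot R\,\dot{\bar R}\,(G_T-\bar G_T)\big(G_T^2\bar G_L^2-\bar G_T^2G_L^2\big).
\end{equation}
Both factors vanish at $P=\bar P$, since
\begin{equation}
\begin{split}
G_T-\bar G_T&=(\bar P-P)\,G_T\bar G_T,\\
G_T\bar G_L-\bar G_TG_L&=(\bar P-P)\,r\tau\,G_T\bar G_TG_L\bar G_L .
\end{split}
\end{equation}
Hence $Q=r\tau\,\mathcal W$, with
\begin{equation}\label{W}
\mathcal W(r)=\int_{q,\bar q}\dot R\,\dot{\bar R}\;(P-\bar P)^2\,G_T^3G_L\,\bar G_T^2\bar G_L^2\;\geq0 .
\end{equation}
We arrive at
\begin{equation}\label{master}
(\DO-1-\mathcal L_l)\,C=\frac{\lambda_l\,(m_L-m_T)^2}{2r^3}\;\mathcal W\,v .
\end{equation}

The function $\mathcal W$ depends neither on $l$ nor on the eigenvalue. The infinitely many constraints, one for each eigenoperator, are thus governed by a single function of the fixed point. A redundancy of this kind was anticipated in \cite{DDTW} for the scalar constraints.

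\subsection{Results}

\subsubsection{Only the flat regulator can satisfy the constraint}\label{secNec}

{\it Let $U$ be a non-quadratic {\rm O($N$)} fixed point with $N\geq2$. If a single operator \eqref{uv} with $v\not\equiv0$ satisfies both the dilatation and the conformal identity, then the regulator is flat.}

Indeed, if $C\equiv0$, Eq.~\eqref{master} gives $\tau^2\mathcal Wv=0$ for all $r>0$. Since $U$ is not quadratic, $\tau=m_T'$ is nonzero on some interval. Equation~\eqref{veq} is a homogeneous linear equation of second order, whose leading coefficient $-\av{G_L^2}/2$ never vanishes. Therefore $v$ cannot vanish on that interval, and $\mathcal W(r)=0$ at some point.

The propagators in Eq.~\eqref{W} are positive and $\dot R\geq0$. So $P$ takes one and the same value at almost every momentum where $\dot R>0$. Appendix~\ref{appUnique} shows that only the regulators \eqref{flat} have this property.

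\subsubsection{The flat regulator satisfies it exactly}

For the flat regulator $\mathcal W\equiv0$. Given any solution $v$ of Eq.~\eqref{veq} with $\DO\neq1$, set
\begin{equation}\label{usol}
u=\frac{\mathcal Bv}{\DO-1}.
\end{equation}
Equations~\eqref{C} and \eqref{veq} give $(\DO-1)C=\mathcal E(wv)+w\mathcal Bv$, which vanishes by Eq.~\eqref{step2}. Equation~\eqref{ueq} is then satisfied as well. Conformal invariance thus holds at all fields, and it solves the equation for $u$ in closed form.

This property does not rely on the O($N$) symmetry.

{\it With the flat regulator, at any fixed point of any model with $N$ scalar fields and in any dimension,}
\begin{equation}\label{comm}
\mathcal S\,(\mathcal D-1)=\mathcal L\,\mathcal S .
\end{equation}
{\it Every eigenoperator with $\DO\neq1$ is then the sum of a descendant and of an exact solution of both Eqs.~\eqref{pair}.}

Equation~\eqref{comm} is proved in App.~\ref{appFlat}. It is the commutation relation between dilatations and special conformal transformations, which here survives the truncation. If $\mathcal DV=\DO V$, it implies that $f=\mathcal SV$ obeys $\mathcal Lf=(\DO-1)f$. By Eq.~\eqref{desc},
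\begin{equation}
V-\frac{\partial f}{\DO-1}
\end{equation}
has dimension $\DO$ and is annihilated by $\mathcal S$, which proves the last claim. In particular $V$ is itself primary, unless $\DO-1$ is the dimension of a scalar operator. In that case it is degenerate with a descendant, which must be subtracted just as in an exact conformal theory.

Together, the two statements solve the PMC at this order. The minimal breaking is zero, and only Litim's regulator attains it. The conclusion needs no choice of a norm, of a field value or of a particular operator.

\subsubsection{Maximal conformality and minimal sensitivity}\label{secEps}

A given family of regulators need not contain the flat one. Near four dimensions we can still compare the PMC and the PMS within it. Take $d=4-\epsilon$ and $\eta=0$, and define, in $d=4$,
\begin{equation}
\chi=\frac{\av{P^{-2}}\av{P^{-4}}}{\av{P^{-3}}^2}.
\end{equation}
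By the Cauchy--Schwarz inequality and App.~\ref{appUnique}, $\chi\geq1$, with equality only for the flat regulator.

The following expansions at the Wilson--Fisher fixed point are derived in App.~\ref{appEps}. The lowest operator of rank $l$ has $v=r^{l+1}+O(\epsilon)$ and
\begin{equation}\label{oneloop}
\DO=1+(l+2)\Df+\frac{l^2+3l+N-2}{N+8}\,\epsilon+O(\epsilon^2).
\end{equation}
For $l=1$ the last term is $(N+2)\epsilon/(N+8)$, the known one-loop value (see \cite{Henriksson}). This checks Eq.~\eqref{veq}. The breaking is
\begin{equation}\label{Ceps}
C=-\frac{\lambda_l\,(\chi-1)\,\epsilon}{2(l+2)(N+8)}\;r^l\Big(r^2-\frac{2l+N}{N+2}\,r_0^2\Big)+O(\epsilon^2),
\end{equation}
where $r_0$ is the minimum of the potential. With fields measured in units of $r_0$, the regulator enters only through the factor $\chi-1$.

Up to $O(\epsilon^3)$, the LPA exponents are
\begin{equation}\label{exps}
\begin{split}
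\frac1\nu&=2-\frac{N+2}{N+8}\,\epsilon-\frac{3(N+2)(7N+20)}{2(N+8)^3}\,\chi\,\epsilon^2,\\
\omega&=\epsilon-\frac{3(5N+22)}{(N+8)^2}\,\chi\,\epsilon^2 .
\end{split}
\end{equation}
Expansions of this kind are standard; see \cite{ODO} for the Polchinski equation. What matters here is that the same number $\chi$ controls Eqs.~\eqref{Ceps} and \eqref{exps}.

{\it At leading order, and in any family of regulators, the conformal breaking, $\nu$ and $\omega$ are stationary at the same parameter values.}

The two-loop exponents of the full theory \cite{Henriksson} follow from Eq.~\eqref{exps} by replacing $3(7N+20)\chi$ with $13N+44$ and $(5N+22)\chi$ with $3N+14$. Since $\chi\geq1$, both LPA coefficients are too large in magnitude, by amounts that grow with $\chi$. At this order, the regulator with the smallest breaking therefore also has the smallest actual error on $\nu$ and $\omega$.

\subsubsection{The Ising model}

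For a field with strictly one component there is no vector primary at order $O(\partial)$. In that setting the order $O(\partial^2)$ of \cite{DDTW} cannot be lowered in this way.

However, Eqs.~\eqref{ops}--\eqref{master} contain $N$ only as a parameter. At $N=1$, $U$ is the Ising potential and $\lambda_l=l(l-1)$ is nonzero for $l\geq2$. Also $G_T>0$, because $m_T$ is the average of $U''$ over $[0,r]$. The argument of Sec.~\ref{secNec} and Eq.~\eqref{usol} then apply unchanged, and they select the flat regulator for the Ising fixed point too. The operators involved are defined by continuation in $N$ \cite{Binder}; they are not local functions of a single field.

\section{Conclusions}

We have shown that conformal invariance constrains the DE at order $O(\partial)$, one order below the lowest constraint previously known, and with no input beyond the LPA fixed point. In the O($N$) models the breaking obeys the exact equation \eqref{master}, whose source measures how much $q^2+R$ varies over the modes being integrated out. It can vanish only for Litim's regulator. With that regulator the conformal identities of this order hold for all scalar models. The PMC therefore fixes the entire regulating function and reproduces the choice known to be optimal in the LPA. Near four dimensions it agrees with the PMS in every family.

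These results have two limits. First, they concern the order $O(\partial)$. We do not claim that any regulator makes the $O(\partial^2)$ constraints exact, and the flat one is not smooth enough for higher orders \cite{Morris05}. Second, for families that do not contain the flat regulator, the agreement of the PMC and the PMS is established only at leading order in $\epsilon$.

The method suggests a next step. Equation~\eqref{master} follows from commuting the truncated dilatation and special conformal generators. The same commutator can be formed at order $O(\partial^2)$, where it may reduce the constraints of \cite{DDTW,Cabrera} to conditions on the fixed point alone.

\appendix

\section{Ward identities at order $O(\partial)$}\label{appLoop}

For the {\it ansatz} \eqref{ansatz}, $\Gamma_\mu=V_a\partial_\mu\phi_a$. Under $\phi\to\phi+\psi$, its part quadratic in $\psi$ is
\begin{equation*}
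\tfrac12\,\partial_a\partial_cV_b\,\psi_a\psi_c\,\partial_\mu\phi_b+\partial_aV_c\,\psi_a\partial_\mu\psi_c .
\end{equation*}
With $\mathcal G=G\dot R_\sigma G$, the loop in Eq.~\eqref{X} is therefore
\begin{equation}\label{loop}
\begin{split}
\tfrac12\Tr\big[\mathcal G\,\Gamma_\mu^{(2)}(0)\big]={}&\tfrac12\,\partial_a\partial_cV_b\,\partial_\mu\phi_b\,\mathcal G_{ac}(0,0)\\
&+\partial_aV_c\;\partial^y_\mu\mathcal G_{ac}(0,y)\big|_{y=0}.
\end{split}
\end{equation}
We write $H(q)=\dot R\,G^2$ for its value in a uniform field.

\subsection{Special conformal transformations}

Here the field can be taken uniform. For linear $\sigma$, the commutator $[\sigma,G]$ is proportional to $b\cdot\partial_qG$, which commutes with $G$ and $\dot R$. Hence $\mathcal G=\frac12(\sigma H+H\sigma)$, that is,
\begin{equation}
\mathcal G(x,y)=\tfrac12\,b\cdot(x+y)\int_qe^{iq(x-y)}H(q).
\end{equation}
The loop \eqref{loop} equals $\frac12b_\mu\av{G^2}_{ac}\partial_aV_c$. At the origin, $\delta\phi=0$ and $\partial_\mu\delta\phi=\Df b_\mu\phi$. Thus $X_{\rm conf}\Gamma_\mu(0)=b_\mu\,\mathcal SV$, with $\mathcal S$ given by Eq.~\eqref{S}.

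\subsection{Dilatations}

At the origin, $\delta\phi=\Df\phi$ and $\partial_\mu\delta\phi=(1+\Df)\partial_\mu\phi$. In the first term of Eq.~\eqref{loop} we may set $\mathcal G(0,0)=\av{G^2}$. The second term vanishes in a uniform field and is needed at first order in $\partial_\mu M$.

A perturbation $\delta M\,e^{ipx}$ changes $\mathcal G$ by $-G\,\delta M\,H-H\,\delta M\,G$. We choose the momentum routing so that $H$ carries $q$:
\begin{equation}
\begin{split}
\partial^y_\mu\mathcal G\big|_{x=y=0}=i\int_q\big[&q_\mu\,G(q+p)\,\delta M\,H(q)\\
&+(q-p)_\mu H(q)\,\delta M\,G(q-p)\big].
\end{split}
\end{equation}
At first order in $p$, the terms containing $\partial_qG=-G^2\partial_qP$ are
\begin{equation*}
q_\mu\,(p\cdot\partial_qP)\,\dot R\,\big(-G^2\delta M\,G^2+G^2\delta M\,G^2\big)=0 .
\end{equation*}
There remains $-ip_\mu\av{G^2\delta M\,G}$, so that
\begin{equation}
\partial^y_\mu\mathcal G\big|_{x=y=0}=-\av{G^2M_bG}\,\partial_\mu\phi_b .
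\end{equation}
Collecting terms gives Eq.~\eqref{D}. Only one derivative of $P$ has been used and $\dot R$ is never differentiated, so the kink of the flat regulator causes no ambiguity.

\section{Reduction to radial equations}\label{appON}

Let $n=\phi/r$ and $e_a=\partial_aY$. The vector $e$ is orthogonal to $n$ and homogeneous of degree $-1$, and $\partial_ae_a=-\lambda_lY/r^2$. Moreover
\begin{equation}
\av{G^2}_{ac}=\av{G_T^2}\delta_{ac}+\av{G_L^2-G_T^2}\,n_an_c .
\end{equation}
The operator \eqref{uv} has $V_a=(u'+v)Yn_a+u\,e_a$. Therefore
\begin{equation}
\begin{split}
n_an_c\partial_aV_c&=(u'+v)'\,Y,\\
\partial_aV_a&=\Big[(u'+v)'+\frac{N-1}r(u'+v)-\frac{\lambda_lu}{r^2}\Big]Y .
\end{split}
\end{equation}
Inserting these in Eq.~\eqref{S} gives $\mathcal SV=[\mathcal E(u'+v)+wu]Y$, which is Eq.~\eqref{C}.

The curl is $F_{ab}=v\,(e_an_b-e_bn_a)$. Using $e_a(M_b)_{ac}n_c=\tau e_b$, we find
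\begin{equation}
\begin{split}
\phi_aF_{ab}&=-rv\,e_b,\\
\partial_cF_{cb}&=-\frac{\lambda_lv}{r^2}Yn_b-\Big[v'+\frac{N-3}rv\Big]e_b,\\
n_an_c\partial_aF_{cb}&=-\Big[v'-\frac vr\Big]e_b,\\
\av{G^2M_bG}_{ac}F_{ac}&=\tau\av{G_T^2G_L-G_L^2G_T}\,v\,e_b .
\end{split}
\end{equation}
We substitute in Eq.~\eqref{T} and use the second of Eqs.~\eqref{ids}. The coefficient of $e_b$ becomes
\begin{equation*}
-\Df rv+\tfrac12\av{G_L^2}v'+\Big[\frac{N-3}{2r}\av{G_T^2}+\tau\av{G_T^2G_L}\Big]v,
\end{equation*}
which is $\mathcal Bv$. The coefficient of $Yn_b$ is $wv$. Hence
\begin{equation}
(\mathcal TF)_b=\partial_b(Y\mathcal Bv)+\big[wv-(\mathcal Bv)'\big]Yn_b .
\end{equation}
By Eq.~\eqref{split}, the component of $\mathcal DV=\DO V$ along $e$ is $(\DO-1)u=C+\mathcal Bv$, which is Eq.~\eqref{ueq}. The component along $n$ then gives Eq.~\eqref{veq}.

\section{The flat regulator}

\subsection{Uniqueness}\label{appUnique}

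Suppose that $P=c$ at almost every momentum where $\dot R>0$. Put $z=q^2$ and $\gamma=1-\eta/2>0$, and define
\begin{equation}
f(z)=z^{-\gamma}R(z),\qquad f_c(z)=z^{-\gamma}(c-z).
\end{equation}
We have $f'=-\dot R/(2z^{\gamma+1})\leq0$, so $f$ decreases from $+\infty$ to $0$. In particular $R\geq0$ and $c>0$. The function $f_c$ is strictly decreasing on $(0,c]$ and negative beyond $c$.

Consider the open set of $z>0$ where $f\neq f_c$, that is, where $P\neq c$. It contains $(c,\infty)$. On this set $\dot R=0$ almost everywhere, so $f$ is constant on each component.

A component cannot extend to $z=0$, where $f$ diverges. Nor can it be a bounded interval $(z_1,z_2)$ with $z_1>0$, since this would require $f_c(z_1)=f_c(z_2)\geq0$. The set is therefore a single interval $(z_1,\infty)$, on which $f=0$. Continuity gives $f_c(z_1)=0$, so $z_1=c$. This is Eq.~\eqref{flat}.

\subsection{Compatibility of the dilatation and conformal identities}\label{appFlat}

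For the flat regulator, $G=(c+M)^{-1}$ is independent of $q$ wherever $\dot R\neq0$. Each bracket $\av{\cdots}$ then reduces to a factor $I=\int_q\dot R$. Following \cite{Morris05}, we introduce the Legendre variables
\begin{equation}
X_a=c\,\phi_a+\partial_aU,\qquad \nabla_a=\frac{\partial}{\partial X_a}=G_{ab}\partial_b .
\end{equation}
They are good local coordinates because $c+M>0$. Since $G_{ab}=\nabla_a\phi_b$ is symmetric, $\nabla_aG_{ab}=\nabla_b\,\tr\,G$.

Write $V_a\partial_\mu\phi_a=\hat V_a\partial_\mu X_a$, so that $\hat V=GV$. Then
\begin{equation}
\nabla_a\hat V_a=(G^2)_{ac}\partial_aV_c+V_b\nabla_b\,\tr\,G,
\end{equation}
and Eq.~\eqref{S} becomes
\begin{equation}\label{kappa}
\mathcal SV=\kappa_a\hat V_a,\qquad \kappa_a=h_a-\tfrac I2\nabla_a,
\end{equation}
where $h_a=\Df(c+M)_{ab}\phi_b+\frac I2\partial_a\tr\,G$.

The gradient of the fixed-point equation \eqref{LPA} reads $\frac I2\partial_a\tr\,G=(d-\Df)\partial_aU-\Df M_{ab}\phi_b$. It follows that
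\begin{equation}
h_a=(d-\Df)X_a-c\,(d-2\Df)\,\phi_a .
\end{equation}
The matrix $\nabla_ah_b$ is thus symmetric, which means that
\begin{equation}\label{kk}
[\kappa_a,\kappa_b]=0 .
\end{equation}
Also $\mathcal L=\mathcal S\partial=\kappa_a\nabla_a$, by Eq.~\eqref{desc}.

We next express $\mathcal D$ in these variables. Consider
\begin{equation}\label{Dhat}
(\hat{\mathcal D}\hat V)_a=\mathcal L\hat V_a+(\nabla_ah_b)\hat V_b .
\end{equation}
For any functions $f$ and $g$ one has $\hat{\mathcal D}\nabla f=\nabla\mathcal Lf$ and $\mathcal L(fg)=f\mathcal Lg+g\mathcal Lf-I\,\nabla_ef\,\nabla_eg$. Applied to $\hat V_a=V_c\nabla_a\phi_c$, these give
\begin{equation}
(\hat{\mathcal D}\hat V)_a=(\mathcal LV_c)G_{ac}+V_c\nabla_a\mathcal L\phi_c-I\,\nabla_eV_c\,\nabla_aG_{ec}.
\end{equation}
Now $\mathcal L\phi_c=\Df\phi_c$ and $\nabla_aG=-G_{ab}\,GM_bG$. Comparing with Eq.~\eqref{D}, we find $\hat{\mathcal D}\hat V=G\,(\mathcal D-1)V$.

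Finally, $\nabla_ah_b=[\nabla_a,\kappa_b]$, so that
\begin{equation}
\begin{split}
\mathcal S(\mathcal D-1)V={}&\kappa_a\kappa_b\nabla_b\hat V_a-\kappa_a\kappa_b\nabla_a\hat V_b\\
&+\kappa_a\nabla_a\,\kappa_b\hat V_b .
\end{split}
\end{equation}
The first two terms cancel by Eq.~\eqref{kk}, and the third is $\mathcal L\mathcal SV$. This proves Eq.~\eqref{comm}.

In geometric terms, $\mathcal D-1$ is conjugate to Witten's deformed Laplacian on one-forms in field space \cite{Witten}, and $\mathcal S$ to the corresponding codifferential.

\section{Expansion near four dimensions}\label{appEps}

All expansions here are formal series in $\epsilon$ with polynomial coefficients. We write
\begin{equation}
U=U(0)+\tfrac12mr^2+\tfrac14gr^4+\tfrac16g_6r^6+\cdots,
\end{equation}
and set $s_n=\av{(P+m)^{-n}}$ and $y=s_3g$. Then $\partial_ms_n=-ns_{n+1}$, and $s_2s_4/s_3^2=\chi+O(\epsilon)$.

\subsection{Critical exponents}

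The LPA flow gives
\begin{equation}
\begin{split}
\partial_tm&=-2m-(N+2)s_2g,\\
\partial_tg&=-\epsilon g+2(N+8)s_3g^2-2(N+4)s_2g_6,\\
\partial_tg_6&=2g_6-3(N+26)s_4g^3+\cdots .
\end{split}
\end{equation}
The omitted terms affect $\nu$ and $\omega$ only at order $\epsilon^3$. At the fixed point,
\begin{equation}\label{yfp}
\epsilon=2(N+8)y-3(N+4)(N+26)\chi y^2+O(y^3),
\end{equation}
and $r_0^2=(N+2)s_2/2+O(\epsilon)$.

At $\epsilon=0$ the stability matrix is triangular, with diagonal $(-2,0,2,\dots)$. Below the diagonal, the only entries of order $\epsilon^2$ that contribute are $-6(N+8)s_4g^2$ and $-9(N+26)s_4g^2$. They pair with the entries $-(N+2)s_2$ and $-2(N+4)s_2$ above it. Second-order perturbation theory gives
\begin{equation}
\begin{split}
1/\nu={}&2-2(N+2)y+3(N+2)(N+8)\chi y^2,\\
\omega={}&-\epsilon+4(N+8)y+3(N+2)(N+8)\chi y^2\\
&-9(N+4)(N+26)\chi y^2 .
\end{split}
\end{equation}
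Eliminating $y$ with Eq.~\eqref{yfp} yields Eq.~\eqref{exps}.

\subsection{Conformal breaking}

Up to $O(\epsilon^2)$,
\begin{equation}
\begin{split}
\av{G_T^2}&=s_2-2yr^2,\qquad \av{G_L^2}=s_2-6yr^2,\\
\tau\av{G_T^2G_L}&=2yr .
\end{split}
\end{equation}
To this order, neither $w-\partial_r\mathcal B$ nor $\mathcal L_l$ raises the degree of a polynomial. Their eigenvalues can thus be read from the highest power.

Acting with $w-\partial_r\mathcal B$ on $v=r^{l+1}$ gives
\begin{equation}
\DO-1=(l+2)\Df+2y\,(l^2+3l+N-2),
\end{equation}
which is Eq.~\eqref{oneloop}. The operator $\mathcal L_l$ has the nearby eigenvalue
\begin{equation}
(l+2)\Df+2y\,(l^2+5l+N+2),
\end{equation}
with leading-order eigenfunction
\begin{equation}
\Psi=r^{l+2}-\tfrac12(2l+N)s_2\,r^l .
\end{equation}
The first eigenvalue minus the second is $-4(l+2)y$.

At leading order $m_L-m_T=2gr^2$ and $\mathcal W=2(s_2s_4-s_3^2)$. The right-hand side of Eq.~\eqref{master} is therefore
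\begin{equation*}
4\lambda_l(\chi-1)\,y^2\,r^{l+2}+O(\epsilon^3).
\end{equation*}

We solve Eq.~\eqref{master} order by order in the basis of Gaussian eigenfunctions of $\mathcal L_l$. At order $\epsilon^0$, $C$ is a multiple of $\Psi$. The $\Psi$ component of the equation at order $\epsilon$ forces this multiple to vanish, because the two eigenvalues differ. Hence $C=A\Psi+O(\epsilon^2)$ with $A=O(\epsilon)$. The $\Psi$ component at order $\epsilon^2$ gives
\begin{equation}
-4(l+2)\,y\,A=4\lambda_l(\chi-1)\,y^2 .
\end{equation}
With $y=\epsilon/[2(N+8)]$, this is Eq.~\eqref{Ceps}.

\end{document}
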